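\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\begin{center}
{\Large\bf The minimal rank in vectors of Gaussian quadratic forms without a density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in

{\small
\noindent{\bf Abstract}:
Bogachev, Kosov, Nourdin and Poly proved that if $k$ centered quadratic forms in Gaussian random
variables have no joint density, then some nontrivial linear combination of them has rank at most $k-1$.
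We show that the optimal bound is $k-k^{1/2+o(1)}$. More precisely, it lies between
$k-\sqrt{2k}-1$ and $k-c\sqrt{k}\,(\log k)^{-3/2}$, where $c>0$ is an absolute constant.
For linear combinations with complex coefficients the logarithmic factor can be removed.
}

\section{Introduction and main results}

When a random vector in the second Wiener chaos has no density, its components satisfy a polynomial
relation, but they need not satisfy a linear one. This paper measures how far from linear dependence
they can be.

Fix $k\ge 2$ and consider a vector $F=(F_1,\ldots,F_k)$ with components
\begin{equation}\label{F}
F_i=\sum_{j=1}^\infty \lambda_{i,j}(g_{i,j}^2-1),\qquad \lambda_{i,j}\in\R,\quad
\sum_{j=1}^\infty\lambda_{i,j}^2<\infty .
\end{equation}
Here the $g_{i,j}$ are jointly Gaussian $N(0,1)$ variables, and those with the same first index are
independent. Every real linear combination of the $F_i$ is again a series of this type. Its {\it rank}
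is the number of nonzero coefficients in that series, or equivalently the rank of its second Malliavin
derivative. Let $R(k)$ be the least integer such that every vector (\ref{F}) without a density has a
nontrivial linear combination of components of rank at most $R(k)$.

The polynomial relation mentioned above is due to Kusuoka \cite{Kus}. Nourdin, Nualart and Poly
\cite{NNP} showed that $R(2)=0$; see \cite{NT,Kos} for extensions to pairs of polynomials of higher degree.
For general $k$, Bogachev, Kosov, Nourdin and Poly \cite[Theorem 1.1]{BKNP} proved that
$R(k)\le k-1$. The algebraic fact behind this bound is that a $k$-dimensional space of operators in which
every vector is annihilated by some nonzero element contains a nonzero operator of rank at most $k-1$
(see \cite{BS,MS,dSP}). For arbitrary operators $k-1$ is optimal for every $k$, as an example in
\cite[Section 2]{BKNP} shows.

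Second derivatives, however, are symmetric. For symmetric operators the bound $k-2$ can be read off
from Landsberg's work on systems of quadrics \cite[Lemma 6.5]{Lan}, and we know of no better
bound in the literature. Our first result shows that the gain is almost $\sqrt{k}$.

\begin{theorem}\label{main1}
Suppose that a vector $F$ of the form {\rm(\ref{F})} has no density. Then one can find a nonzero vector
$(a_1,\ldots,a_k)\in\R^k$, an integer
$$
0\le m\le k-\max\Bigl\{2,\ \frac{\sqrt{k}}{400\,(\log_2k)^{3/2}}\Bigr\},
$$
real numbers $b_1,\ldots,b_m$ and independent $N(0,1)$ variables $\eta_1,\ldots,\eta_m$ such that
$$
a_1F_1+\cdots+a_kF_k=b_1(\eta_1^2-1)+\cdots+b_m(\eta_m^2-1)\quad\mbox{almost surely.}
$$
\end{theorem}

The first term in the maximum is exact in several small dimensions: Example \ref{hopf} shows that
$R(k)=k-2$ for $k=3,4,6,10$. By the theorem, this equality holds for only finitely many $k$.

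Our second result shows that the exponent $1/2$ is the right one. It also gives the exact order of
the gain when complex coefficients are allowed. Define $R_\C(k)$ in the same way as $R(k)$, with
$(a_1,\ldots,a_k)\in\C^k$ and with the rank of the complex symmetric operator $\sum_i a_iD^2F_i$.
Clearly $R_\C(k)\le R(k)$.

\begin{theorem}\label{main2}
For every $k\ge2$,
$$
k-\sqrt{2k}-1<R_\C(k)\le k-\frac{\sqrt{k}}{100}.
$$
Together with Theorem {\rm\ref{main1}} this gives $R(k)=k-k^{1/2+o(1)}$ as $k\to\infty$.
\end{theorem}

We expect that $R(k)=k-(\sqrt2+o(1))\sqrt{k}$, but we do not prove this. The factor
$(\log k)^{3/2}$ remains in the real case, and the numerical constants have not been optimized.
Remark \ref{last} shows where the logarithm is lost.

For forms in about $k$ variables, a gain of order $\sqrt k$ comes from a topological obstruction.
The difficulty is that the number of variables is unrestricted, and in many variables there are
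large spaces of symmetric matrices of constant rank. We use the absence of a density to find a
subspace of dimension at least of order $k/\log k$ whose elements have a common block structure of
total size close to $k$, with one large square block. The obstruction is then applied to that block.
The construction relies on Landsberg's observation \cite[Section 6]{Lan} that degenerate systems of
quadrics produce anticommuting operators, and on a counting argument of Hrube\v{s} \cite{Hru}.

Section \ref{Sec2} constructs the block structure and Section \ref{Sec3} turns it into a rank estimate.
Section \ref{Sec4} contains the proofs of both theorems and the examples.

\section{Symmetric operators with linearly dependent values}\label{Sec2}

Let $\F$ be $\R$ or $\C$; in the second case ``smooth'' means holomorphic. We equip $H=\F^n$ with
the bilinear form $(x,y)=\sum_i x_iy_i$, and orthogonal complements refer to this form. Let $V$ be a
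$k$-dimensional space of symmetric $n\times n$ matrices over $\F$. Put
$$
N_y=\{B\in V\colon By=0\},\qquad N_{y,z}=N_y\cap N_z .
$$
Throughout this section $V$ is {\it locally linearly dependent}, that is, $N_x\ne\{0\}$ for all $x\in H$.

Two elementary facts will be used repeatedly. A continuous matrix function has locally constant rank on a
dense open set. If a smooth matrix function has constant rank near a point, then every vector in its kernel
at that point extends to a smooth local section of the kernels.

By Cramer's rule there is a polynomial mapping $A\colon H\to V$, not identically zero, with $A(x)x=0$.
Let $r\ge1$ be the maximal rank of $A(x)$, and set
$$
d=k-r .
$$
Let $\Omega$ be the nonempty Zariski open set of those $x$ for which $\rank A(x)=r$ and $(Bx,x)\ne0$ for some
$B\in V$. For $x\in\Omega$ we write $A=A(x)$ and $K=K(x)=\Ker A$, so that $x\in K$ and $\dim K=n-r$.
We write $y\sim z$ if $(By,z)=0$ for all $B\in V$.

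Fix $x\in\Omega$ and a complement $E$ of $K$ in $H$. Let $T\subset V$ be the space of the derivatives
$\partial_\xi A(x)$ with $\xi\in E$. Differentiating $A(x)x=0$ gives $(\partial_\xi A)x=-A\xi$.
Hence $\beta\mapsto\beta x$ is an isomorphism of $T$ onto $\Ran A$. In particular $T$ has dimension $r$
and codimension $d$ in $V$.

\begin{lemma}\label{local}
{\rm(i)} If $\beta\in T$ and $y,z\in K$, then $\beta y\in\Ran A$ and $(\beta y,z)=0$. Consequently, on
$K\times K$ the relation $y\sim z$ is given by $d$ bilinear equations.

{\rm(ii)} One has $d\ge2$.

{\rm(iii)} For $y\in K$ define $\varphi_y\colon T\to T$ by $(\varphi_y\beta)x=\beta y$. Then
$\Ker\varphi_y=T\cap N_y$. If $y,z\in K$ satisfy $x\sim y$, $x\sim z$ and $y\sim z$, where $y=z$ is allowed,
then $\varphi_y\varphi_z+\varphi_z\varphi_y=0$.
\end{lemma}

\begin{proof}
Let $\beta=\partial_\xi A(x)$. The matrix $A(x+s\xi)$ has constant rank for small $s$, so $y$ extends to a
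smooth curve $y(s)$ with $A(x+s\xi)y(s)=0$. Differentiating twice at $s=0$, we get
\begin{equation}\label{diff}
\beta y+A\dot y=0,\qquad \ddot Ay+2\beta\dot y+A\ddot y=0,\qquad\mbox{where }\ddot A\in V .
\end{equation}
The first equality proves (i), because $\Ran A=K^\perp$.

We have $A\notin T$, since $Ax=0$ and $A\ne0$. Every element $B$ of the $(r+1)$-dimensional space
$T\oplus\F A$ satisfies $(Bx,x)=0$. By the definition of $\Omega$ this space is not all of $V$, which
proves (ii).

The description of $\Ker\varphi_y$ is immediate. The formula $[Au,Av]=(Au,v)$ defines a nondegenerate symmetric
bilinear form on $\Ran A$. We transfer it to $T$ by setting $\langle\beta,\gamma\rangle=[\beta x,\gamma x]$.
For $y,z\in K$, pairing the second equality in (\ref{diff}) with $z$ gives
$$
(\ddot Ay,z)=-2(\dot y,\beta z)=-2[A\dot y,\beta z]=2[\beta y,\beta z]
=2\langle\varphi_y\beta,\varphi_z\beta\rangle .
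$$
If $y\sim z$, the left-hand side vanishes for every $\beta\in T$, so that
$\varphi_y^*\varphi_z+\varphi_z^*\varphi_y=0$. Since $\varphi_x$ is the identity, the relations $x\sim y$
and $x\sim z$ give in the same way $\varphi_y^*=-\varphi_y$ and $\varphi_z^*=-\varphi_z$. This proves (iii).
\end{proof}

Part (iii) is a variant of the Clifford relations of \cite[Lemma 6.23]{Lan}. It requires no hypothesis on the
Gauss map of the image of the quadratic mapping, and the squares $\varphi_y^2$ need not be scalar.

We now let the vectors $y,z\in K(x)$ move together with $x$. A {\it family of defect $e$} is a manifold $M$
with smooth mappings $x\colon M\to\Omega$ and $y,z\colon M\to H$ that have the following properties:
\begin{itemize}
\item $x$ is a submersion, and $y,z\in K(x)$ everywhere on $M$;
\item at each point, the derivatives $(\dot y,\dot z)$ along the tangent vectors with $\dot x=0$ form a
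subspace $\Gamma$ of codimension at most $e$ in $K\oplus K$.
\end{itemize}
The inclusion $\Gamma\subset K\oplus K$ follows from the first property. A point of $M$ is {\it regular} if
$\dim N_y$ and $\dim N_{y,z}$ are constant near it. Regular points form a dense open set.

The next lemma produces the block structure. Its first step is the differentiation argument underlying the
bound $k-1$ in \cite{BKNP}; compare the use of the Flanders--Atkinson lemma in \cite{dSP}.

\begin{lemma}\label{compress}
At a regular point of a family of defect $e$, put $t_1=\dim Vy$ and $t_2=\dim N_yz$.
There are subspaces $P_1,P_2\subset H$ with $\codim P_i\le k+e-t_i$ such that
$$
BP_1\subset Vy\quad\mbox{for all }B\in N_y,\qquad\quad BP_2\subset N_yz\quad\mbox{for all }B\in N_{y,z}.
$$
\end{lemma}

\begin{proof}
Dots denote derivatives along a tangent vector to $M$ at the given point. Let $P_1$ be the space of all
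$\dot y$. Let $P_2$ be the space of all $\dot z$ along the tangent vectors with $\dot y=0$.

By regularity, each $B\in N_y$ extends to a smooth local section of the spaces $N_y$. Then
$B\dot y=-\dot By\in Vy$, which is the first inclusion. Similarly, extend $B\in N_{y,z}$ to a section of
the spaces $N_{y,z}$. Along a tangent vector with $\dot y=0$ we obtain $\dot By=0$ and $B\dot z=-\dot Bz$.
Thus $B\dot z\in N_yz$, which is the second inclusion.

To estimate the dimensions, let $\Gamma_1$ be the projection of $\Gamma$ to the first summand, and let
$\Gamma_2=\{w\colon(0,w)\in\Gamma\}$. Their codimensions $e_1,e_2$ in $K$ satisfy $e_1+e_2\le e$, and
$\Gamma_i\subset P_i\cap K$. Since $x$ is a submersion, we can assign to every $\beta\in T$, in a linear way,
a tangent vector along which $\dot A=\beta$. Along this vector
$$
A\dot y=-\beta y,\qquad A\dot z=-\beta z .
$$
Hence $AP_1\supset Ty$, and $\dim Ty\ge t_1-d$. Therefore
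$$
\dim P_1=\dim(P_1\cap K)+\dim AP_1\ge(n-r-e_1)+(t_1-d)\ge n-(k+e-t_1).
$$

If $\beta\in T\cap N_y$, then the corresponding $\dot y$ lies in $K$. Those $\beta\in T\cap N_y$ for which
$\dot y\in\Gamma_1$ form a subspace $S$ of codimension at most $d+e_1$ in $N_y$. For $\beta\in S$ we subtract
a suitable tangent vector with $\dot x=0$ and obtain $\dot y=0$ without changing $\dot A$. Hence
$AP_2\supset Sz$, and
$$
\dim P_2\ge(n-r-e_2)+(t_2-d-e_1)\ge n-(k+e-t_2).\qedhere
$$
\end{proof}

To apply this lemma we need the spaces $N_y$ and $N_{y,z}$ to be large. We shall therefore look for families
of small defect with a regular point at which
\begin{equation}\label{big}
\dim\Ker\varphi_y\ge\frac r\lambda,\qquad
\dim(\Ker\varphi_y\cap\Ker\varphi_z)\ge\frac1\lambda\dim\Ker\varphi_y ,
\end{equation}
with $\lambda\ge2$ as small as possible. Over $\C$ one can take isotropic vectors.

\begin{lemma}\label{complex}
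If $\F=\C$, there is a family of defect $5d$ for which {\rm(\ref{big})} holds at every point with $\lambda=2$.
\end{lemma}

\begin{proof}
Consider the algebraic set of triples $(x,y,z)$ with $x\in\Omega$, $y,z\in K(x)$ and
$$
x\sim y,\quad x\sim z,\quad y\sim y,\quad y\sim z,\quad z\sim z .
$$
By Lemma \ref{local}(i), its fiber over any $x$ is a cone in $K\oplus K$ defined by $5d$ homogeneous equations.
So this fiber is nonempty and has dimension at least $2\dim K-5d$. Hence some irreducible component dominates
$\Omega$ and has general fiber of at least this dimension. By generic smoothness, an open part $M$ of that
component is a manifold on which $x$ is a submersion. This is a family of defect $5d$.

By Lemma \ref{local}(iii), $\varphi_y^2=\varphi_z^2=0$ and $\varphi_z$ preserves $\Ker\varphi_y$. The kernel of an
operator with zero square has at least half the dimension of the space. Applying this to $\varphi_y$ on $T$
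and to $\varphi_z$ on $\Ker\varphi_y$ gives (\ref{big}).
\end{proof}

Over $\R$ there may be no nonzero $y$ with $y\sim y$, and we use a long anticommuting sequence instead.
The following lemma is a form of a result of Hrube\v{s} \cite[Section 4]{Hru}. We include the short proof.

\begin{lemma}\label{anti}
Let $\varphi_1,\ldots,\varphi_j$ be operators on a space of dimension $s$ such that
$\varphi_i\varphi_l=-\varphi_l\varphi_i$ for $i\ne l$. If $a\ge1$ and $\binom ja>s^2$, then
$\dim\Ker\varphi_i\ge s/(2a)$ for some $i$.
\end{lemma}

\begin{proof}
For $I\subset\{1,\ldots,j\}$ with $|I|=a$, let $\varphi_I$ be the ordered product of the $\varphi_i$, $i\in I$.
There is a relation $\sum_Ic_I\varphi_I=0$ in which some coefficient $c_J$ is nonzero. Write
$J=\{i_1,\ldots,i_a\}$ and apply to this relation, successively for $l=1,\ldots,a$, the mappings
$$
X\mapsto\varphi_{i_l}X-(-1)^{a+l-1}X\varphi_{i_l}.
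$$
The $l$th mapping kills the remaining terms with $i_l\notin I$ and multiplies the others by $2\varphi_{i_l}$ on the
left. In the end we obtain $\varphi_{i_a}\cdots\varphi_{i_1}\varphi_J=0$. Since this product of $2a$ operators
vanishes, the dimensions of their kernels add up to at least $s$.
\end{proof}

\begin{lemma}\label{real}
Let $\F=\R$, $a\ge1$ and $\binom ja>k^2$. There is a family of defect $3jd$ with a regular point at which
{\rm(\ref{big})} holds with $\lambda=2a$.
\end{lemma}

\begin{proof}
We construct manifolds $M_0,\ldots,M_{2j}$, where the points of $M_i$ are tuples $(x,y_1,\ldots,y_i)$.
Start with $M_0=\Omega$. At each point of $M_{i-1}$ let
$$
K_i=\{w\in K(x)\colon\ w\sim x,\ w\sim y_1,\ \ldots,\ w\sim y_{i-1}\}.
$$
By Lemma \ref{local}(i), $\dim K_i\ge\dim K-id$. The spaces $K_i$ form a vector bundle, possibly of rank zero,
over a nonempty open subset of $M_{i-1}$. Let $M_i$ be its total space, with fiber coordinate $y_i$.
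All the projections $M_i\to M_{i-1}$ are submersions.

Let $i\le j<l\le2j$. For every $w\in K_i$ the manifold $M_{2j}$ has a tangent vector with $\dot x=0$ and
$\dot y_i=w$. For every $w\in K_l$ it has a tangent vector with $\dot x=0$, $\dot y_i=0$ and $\dot y_l=w$.
Hence $M_{2j}$ with $(y,z)=(y_i,y_l)$ is a family of defect $(i+l)d\le3jd$.

Choose a point that is regular for all these finitely many families. By Lemma \ref{local}(iii), the operators
$\varphi_{y_1},\ldots,\varphi_{y_{2j}}$ at this point anticommute pairwise. Lemma \ref{anti}, applied to the
first $j$ of them, gives an index $i\le j$ for which the first inequality in (\ref{big}) holds. The last $j$
operators preserve $\Ker\varphi_{y_i}$. Applying Lemma \ref{anti} to their restrictions gives an index $l>j$ for
which the second inequality holds.
\end{proof}

\section{Rank drop in linear spaces of matrices}\label{Sec3}

A dimension count shows that a complex space of square matrices of dimension greater than $c^2$ contains a
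nonzero matrix of corank at least $c$. The same holds for real spaces when the degree of the corresponding
determinantal variety is odd; see \cite{FFL}. We cannot control the size of our square block, so we need an
estimate valid for all sizes. It follows by the $K$-theoretic method of Adams, Lax and Phillips \cite{ALP},
who treated the case $c=1$; see also \cite{CP}.

We recall two facts about complex $K$-theory. First, let $L$ be the complexified tautological line bundle over
$\R P^{N-1}$. Then $L^2=1$, and $K(\R P^{N-1})$ is the direct sum of $\mathbb Z\cdot1$ and the cyclic group of order
$2^{\lfloor(N-1)/2\rfloor}$ generated by $L-1$ \cite[Theorem 7.3]{Ad}.

Second, let $G$ be the Grassmannian of $c$-dimensional subspaces of $\C^u$, with tautological subbundle
$\mathcal U$ and quotient bundle $\mathcal Q$. The ring $K(G)$ is generated by the exterior powers of these two
bundles, subject to the relation $\lambda_s(\mathcal U)\lambda_s(\mathcal Q)=(1+s)^u$, where
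$\lambda_s=\sum_is^i\Lambda^i$ \cite[Chapter IV, \S3]{Kar}. If the formal roots of $\mathcal U$ are written as
$1+\tau_1,\ldots,1+\tau_c$, and those of $\mathcal Q$ are shifted likewise, this becomes the usual presentation of
$H^*(G,\mathbb Z)$. Thus the Schur polynomials $s_\nu(\tau_1,\ldots,\tau_c)$ with $\nu_1\le u-c$ form a
$\mathbb Z$-basis of $K(G)$, and those with $\nu_1>u-c$ vanish. Since $G$ has only cells of even dimension,
$K(\R P^{N-1}\times G)=K(\R P^{N-1})\otimes K(G)$.

\begin{lemma}\label{top}
Let $1\le c\le u$, and let $\Phi$ be an $\R$-linear mapping from $\R^N$ to the complex $u\times u$ matrices.
If $N>2c(c+\log_2 2u)$, then $\dim\Ker\Phi(b)\ge c$ for some $b\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Then $b\otimes v\mapsto\Phi(b)v$ is a nowhere vanishing section of
${\rm Hom}(L\otimes\mathcal U,\C^u)$ over $\R P^{N-1}\times G$. The associated Koszul complex is exact, so
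$$
0=\lambda_{-1}(L\otimes\mathcal U^{\oplus u})=\alpha-\beta L=(\alpha-\beta)-\beta(L-1).
$$
Here $\alpha,\beta\in K(G)$ are the sums of the even and of the odd exterior powers of $\mathcal U^{\oplus u}$.
It follows that $\alpha=\beta$ and that $\beta$ is divisible by $2^{\lfloor(N-1)/2\rfloor}$. Hence
$$
2\beta=\alpha+\beta=\lambda_1(\mathcal U)^u=\prod_{i=1}^c(2+\tau_i)^u
$$
is divisible by $2^{\lfloor(N+1)/2\rfloor}$ in $K(G)$.

Expand the last product in Schur polynomials. By the dual Cauchy identity and the hook--content formula
\cite[Chapter I, \S\S3--4]{Mac}, the coefficient of $s_\nu$ for the rectangle $\nu=((u-c)^c)$ is
$$
s_{(c^c)}(\underbrace{2,\ldots,2}_{u})=2^{c^2}\prod_{i,j=1}^c\frac{u+j-i}{i+j-1}
=2^{c^2}\prod_{i=1}^c\binom{u+c-i}{c}\binom{c+i-1}{c}^{-1}.
$$
By Kummer's theorem, a power of $2$ dividing $\binom mc$ does not exceed $m$. So the exponent of $2$ in this
coefficient is at most $c^2+c\log_22u$. This gives $N/2\le c^2+c\log_22u$, a contradiction.
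\end{proof}

\begin{lemma}\label{block}
Let $W$ be a linear space of symmetric matrices over $\F$, and let $P,P'\subset H$ be subspaces such that
$(Bv,v')=0$ for all $B\in W$, $v\in P$, $v'\in P'$. Suppose that $\codim P\le p$, $\codim P'\le p'$, and that for
an integer $c\ge1$
$$
|p-p'|\ge2c,\qquad \dim_\R W>2c\bigl(c+\log_2(2\max\{p,p'\})\bigr).
$$
Then $W$ contains a nonzero matrix of rank at most $p+p'-c$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $p\ge p'+2c$. Each $B\in W$ maps $P$ into $(P')^\perp$, so
$\rank B\le\codim P+\codim P'$. This settles the case $\codim P\le p-c$.

Otherwise consider $U=P'/(P\cap P')$. Its dimension $u$ satisfies
$$
c\le\codim P-\codim P'\le u\le\codim P\le p .
$$
The restriction to $P'$ of the bilinear form of any $B\in W$ descends to $U$. By Lemma \ref{top}, for some
nonzero $B\in W$ the resulting form on $U$ has a kernel of dimension at least $c$. Let $P''\subset P'$ be the
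preimage of this kernel. Then $BP''$ is orthogonal to both $P'$ and $P$. Hence
\begin{align*}
\rank B&\le\codim P''+\codim(P+P')\\
&\le\codim(P\cap P')-c+\codim(P+P')=\codim P+\codim P'-c.\qedhere
\end{align*}
\end{proof}

We now combine this with Lemma \ref{compress}, keeping the notation of Section \ref{Sec2}. The vector $y$
alone suffices unless $\dim Vy$ is close to $k/2$. In that case the square block may be too small, and the
second vector $z$ is needed.

\begin{proposition}\label{key}
Suppose that {\rm(\ref{big})} holds, for some $\lambda\ge2$, at a regular point of a family of defect $e$. Put
$$
q=\frac{k}{10\lambda},\qquad c=\bigl\lfloor\sqrt q/2\bigr\rfloor .
$$
If $\sqrt q>2\log_24k$, $d\le q$ and $e\le q$, then $V$ contains a nonzero matrix of rank at most $k+e-c$.
\end{proposition}

\begin{proof}
We first find subspaces $W\subset V$ and $P,\Sigma\subset H$ such that, with $t=\dim\Sigma$,
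\begin{equation}\label{goal}
\dim W\ge q,\qquad |t-k/2|\ge q,\qquad \codim P\le k+e-t,\qquad WP\subset\Sigma .
\end{equation}
Let $t_1,t_2,P_1,P_2$ be as in Lemma \ref{compress}. Note that $q\le k/20$.

If $|t_1-k/2|\ge q$, take $W=N_y$, $P=P_1$ and $\Sigma=Vy$. By (\ref{big}) we have
$\dim W\ge(k-d)/\lambda\ge q$, so (\ref{goal}) holds.

Otherwise $\dim N_y=k-t_1$ lies between $k/2-q$ and $k/2+q$. Therefore
$$
\dim\Ker\varphi_y\ge\dim N_y-d\ge k/2-2q\ge2k/5 .
$$
The second inequality in (\ref{big}) gives $\dim N_{y,z}\ge2k/(5\lambda)=4q$. Consequently
$t_2=\dim N_y-\dim N_{y,z}\le k/2-3q$. So (\ref{goal}) holds with $W=N_{y,z}$, $P=P_2$ and $\Sigma=N_yz$.

Now apply Lemma \ref{block} with $P'=\Sigma^\perp$, $p=k+e-t$ and $p'=t$. Its hypotheses hold because
$c\ge1$, $\max\{p,p'\}\le2k$, $|p-p'|\ge2q-e\ge q\ge2c$, and
$$
2c(c+\log_24k)\le q/2+\sqrt q\,\log_24k<q .\qedhere
$$
\end{proof}

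\section{Degenerate linear combinations in the second Wiener chaos}\label{Sec4}

We begin with the finite-dimensional form of the upper bounds.

\begin{theorem}\label{matrix}
Let $k\ge2$, and let $A_1,\ldots,A_k$ be symmetric $n\times n$ matrices over $\F$ such that $A_1x,\ldots,A_kx$ are
linearly dependent for every $x\in\F^n$. Then some nontrivial linear combination of these matrices over $\F$ has
rank at most
$$
k-\max\Bigl\{2,\frac{\sqrt k}{400(\log_2k)^{3/2}}\Bigr\}\quad\mbox{if }\F=\R,\qquad\quad
k-\max\Bigl\{2,\frac{\sqrt k}{100}\Bigr\}\quad\mbox{if }\F=\C .
$$
\end{theorem}

\begin{proof}
We may assume that the matrices are linearly independent. Let $V$ be their span. It contains a nonzero matrix
$A(x)$ of rank $k-d$, and $d\ge2$ by Lemma \ref{local}(ii). So we may also assume that the second term in the
maximum exceeds $2$. We use the numbers $q$ and $c$ of Proposition \ref{key}.

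Let $\F=\R$ and $\ell=\log_2k$. Then $k>640000\,\ell^3$, and in particular $\ell>19$. Put
$a=\lfloor2\ell\rfloor+1$ and $j=\lambda=2a$. Then $\binom ja\ge2^a>k^2$ and $\lambda\le4.2\,\ell$. Hence
$q\ge k/(42\ell)>10^4\ell^2$, which gives $\sqrt q>2\log_24k$ and $c\ge0.49\sqrt q$.

If $d<c/(6\lambda)$, then Lemma \ref{real} provides a family of defect $e=3\lambda d<c/2$, and
Proposition \ref{key} gives a nonzero matrix of rank at most $k-c/2$. If $d\ge c/(6\lambda)$, we take $A(x)$.
In both cases the rank is at most $k-c/(6\lambda)$, and
$$
\frac{c}{6\lambda}\ge\frac{0.49\,\sqrt k}{6\sqrt{10}\,(4.2\,\ell)^{3/2}}\ge\frac{\sqrt k}{400\,\ell^{3/2}} .
$$

Let $\F=\C$. Then $k>40000$. Take $\lambda=2$, so that $q=k/20$, $\sqrt q>2\log_24k$ and $c\ge0.47\sqrt q$.
If $d<c/10$, then Lemma \ref{complex} and Proposition \ref{key} give a nonzero matrix of rank at most $k-c/2$.
Otherwise $A(x)$ has rank at most $k-c/10$. Finally, $c/10\ge\sqrt k/100$.
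\end{proof}

By the Jacobian criterion, the hypothesis of Theorem \ref{matrix} is equivalent to the algebraic dependence of
the quadratic forms $(A_ix,x)$. Thus the theorem applies to any $k$ algebraically dependent real or complex
quadratic forms, in any number of variables.

\begin{proof}[Proof of Theorem \ref{main1} and of the upper bound in Theorem \ref{main2}]
Let $\xi_1,\xi_2,\ldots$ be an orthonormal basis of the closed linear span of the $g_{i,j}$ in $L^2$.
For a symmetric Hilbert--Schmidt operator $B=(B_{st})$ on $l^2$ put
$$
F_B=\sum_{s,t}B_{st}(\xi_s\xi_t-\delta_{st}),
$$
where the series converges in $L^2$. Then $D^2F_B=2B$, and $F_i=F_{A_i}$ for some such operators $A_i$.
If $B$ has rank $m$ and nonzero eigenvalues $b_1,\ldots,b_m$, then diagonalizing it gives
$F_B=\sum_{j\le m}b_j(\eta_j^2-1)$ with independent $N(0,1)$ variables $\eta_j$. So it suffices to bound
the rank of a nontrivial linear combination of the $A_i$.

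Let $A_i^{(n)}$ be the upper left $n\times n$ corner of $A_i$. We claim that $A_1^{(n)}x,\ldots,A_k^{(n)}x$ are
linearly dependent for all $n$ and all $x\in\R^n$. Suppose that this fails for some $n$. Then some $k\times k$
minor $\Delta(x)$ of the matrix with these columns is a nonzero homogeneous polynomial of degree $k$.

Condition on $\xi_{n+1},\xi_{n+2},\ldots$. Almost surely $F$ becomes a polynomial mapping of
$(\xi_1,\ldots,\xi_n)$ whose components have quadratic parts $(A_i^{(n)}x,x)$. The corresponding minor of its
Jacobian matrix has leading homogeneous part $2^k\Delta$. So this mapping is a submersion outside a Lebesgue null set.
Hence the conditional laws of $F$ are absolutely continuous, and then so is the law of $F$. This contradiction
proves the claim. Since the claim means that certain minors vanish identically, it also holds for all $x\in\C^n$.

Let $m$ be the integer part of the bound in Theorem \ref{matrix}. For each $n$ there is a unit vector
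$a^{(n)}\in\F^k$ with $\rank\sum_ia_i^{(n)}A_i^{(n)}\le m$. A subsequence of these vectors converges to a unit
vector $a$. Every minor of order $m+1$ of $\sum_ia_iA_i$ is a limit of vanishing minors, so
$\rank\sum_ia_iA_i\le m$.
\end{proof}

The lower bound is given by generic forms in $k-1$ variables.

\begin{proof}[Proof of the lower bound in Theorem \ref{main2}]
The bound is trivial for $k=2$, so let $k\ge3$. Let $c$ be the least integer with $c(c+1)/2\ge k$.
Then $c\le k-1$ and $c<\sqrt{2k}+1$. Among complex symmetric matrices of order $k-1$, those of corank at least
$c$ form an algebraic cone of codimension $c(c+1)/2\ge k$. Hence a Zariski generic $k$-tuple $A_1,\ldots,A_k$
has no nontrivial complex linear combination in this cone. Real tuples are Zariski dense, so we can take the
$A_i$ real. All their nontrivial combinations then have rank at least $k-c$.

The vector $(F_{A_1},\ldots,F_{A_k})$ has the form (\ref{F}). It takes its values in the image of a polynomial mapping
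from $\R^{k-1}$ to $\R^k$, so it has no density. Thus $R_\C(k)\ge k-c>k-\sqrt{2k}-1$.
\end{proof}

In small dimensions the Hopf mappings do better than generic forms. They also appear in \cite[Section 5]{Lan}
as second fundamental forms of the Severi varieties.

\begin{example}\label{hopf}
Let $u,v$ be independent standard Gaussian vectors in the algebra of real numbers, complex numbers, quaternions
or octonions, of dimension $m=1,2,4$ or $8$. Put $k=m+2$ and
$$
F=(|u|^2-m,\ |v|^2-m,\ uv)\in\R^k .
$$
This vector has the form (\ref{F}), and it has no density because $|uv|^2=|u|^2|v|^2$. The quadratic form
$\alpha|u|^2+\beta|v|^2+2(w,uv)$ has the matrix
$$
\begin{pmatrix}\alpha I_m&C\\ C^{\top}&\beta I_m\end{pmatrix},\qquad C^{\top}C=|w|^2I_m .
$$
If $(\alpha,\beta,w)\ne0$, one of the blocks is invertible, so the rank is at least $m$. Therefore
$R(k)=k-2$ for $k=3,4,6,10$. The case $m=1$ is the example given in \cite{BKNP}.
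\end{example}

\begin{remark}\label{last}
In the real case of Theorem \ref{matrix}, the logarithm is lost only for a narrow range of the number $d$.
If $d\ge\sqrt k$, then $A(x)$ itself has rank at most $k-\sqrt k$. Suppose instead that $d\le k^{1/2-\varepsilon}$
for a fixed $\varepsilon>0$. Take an integer $a>4/\varepsilon$ and $j=\lceil k^{\varepsilon/2}\rceil$.
For large $k$ we have $\binom ja>k^2$, and the defect $3jd$ in Lemma \ref{real} is $o(\sqrt k)$.
Proposition \ref{key} with $\lambda=2a$ then gives a nonzero real matrix of rank at most
$k-c(\varepsilon)\sqrt k$, where $c(\varepsilon)>0$. We do not know how to obtain a gain of order $\sqrt k$ in the
whole remaining range $k^{1/2-\varepsilon}<d<\sqrt k$.
\end{remark}

\end{document}
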